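# Optimal regularity of confined Helfrich minimizers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Röger and Rupp proved that minimizers of the Helfrich energy with prescribed area in a $C^3$ container are $W^{2,p}$ for all $p<\infty$, and $W^{3,q}$ for all $q<2$ if the area constraint is nondegenerate. We prove $C^{1,1}$ regularity in the degenerate case and $C^2\cap W^{3,2}$ regularity in the nondegenerate case, across the whole contact set and all branch points. The only possible exceptions are finitely many points inside the container where different bubbles are attached, and there we compute the singular part. We construct global minimizers in $C^\infty$ containers which show that both results are optimal.

## 1. Introduction

Let $\Omega\subset\mathbb R^3$ be an open set of class $C^3$ and let $H_0\in\mathbb R$. For a surface with unit normal $\nu$ and mean curvature $H=\kappa_1+\kappa_2$, put
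$$\mathcal E=\frac14\int (H-H_0)^2\,dA,\qquad \mathcal W=\frac14\int H^2\,dA,\qquad \mathcal A=\int dA .$$

We use the class of *bubble trees* of [RR, Definitions 2.3 and 2.5]. A bubble tree consists of $N$ weak branched immersions of $S^2$. These are $W^{2,2}\cap W^{1,\infty}$ maps with $\nu\in W^{1,2}$ and finitely many branch points. We regard them as one map $\Phi$ on a disjoint union $\Sigma$ of $N$ spheres.

The spheres are attached at *nodes*: disjoint finite subsets of $\Sigma$, each with at least two points, on each of which $\Phi$ is constant. The incidence graph of spheres and nodes is a tree, so there are at most $2(N-1)$ nodal points.

A *minimizer* minimizes $\mathcal E$ among bubble trees in $\overline\Omega$ with given area $a>0$. Regularity always refers to conformal parametrizations. Let $d$ be the signed distance to $\partial\Omega$, positive in $\Omega$. We write $Z=\Phi^{-1}(\partial\Omega)$ for the contact set and $n=\nabla d\circ\Phi$ near $Z$.

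### Previous results

Röger and Rupp [RR, Theorems 1.1, 1.2 and 4.8] proved existence of minimizers and the following alternative.

* **(I)** If $H=0$ a.e. on $\Sigma\setminus Z$, then $\Phi\in W^{2,p}$ for all $p<\infty$.
* **(II)** Otherwise, $\Phi\in W^{3,q}$ for all $q<2$.

To my knowledge this is the best known result. It does not give bounded curvature in either case. The inverted catenoid shows that $q<2$ is optimal for their Euler–Lagrange equation when arbitrary point forces are allowed [RR, Lemma 4.9].

Earlier, Pozzetta [P] obtained $C^{1,\alpha}\cap W^{2,2}$ regularity for a related confined problem, and Grunau and Okabe [GO] treated obstacle problems for surfaces of revolution. For the linear biharmonic obstacle problem, Frehse [F1, F2] proved $W^{3,2}\cap C^{1,1}$ regularity, and Caffarelli and Friedman [CF] proved $C^2$ regularity in the plane. Aleksanyan [A] gave a solution with zero obstacle that is no better than $C^{2,1/2}$.

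### New results

In case (II) the wall acts on the surface through a finite measure $\sigma\ge0$ on $Z$, constructed in Section 3.

**Theorem 1.** *Let $\Phi$ be a minimizer. In case (I), $\Phi\in C^{1,1}(\Sigma)$. In case (II) the following hold.*

**(a)** *$\Phi\in C^2\cap W^{3,2}$ near every point of $Z$, including branch points and nodal points. The measure $\sigma$ has no atoms, and the Hessian of $d\circ\Phi$ is degenerate on $\operatorname{spt}\sigma$.*

**(b)** *$\Phi\in W^{3,p}$ for all $p<\infty$ near every point of $\Sigma\setminus Z$ that is not an unbranched nodal point.*

**(c)** *In a conformal coordinate $z$ centred at an unbranched nodal point $b\notin Z$,*
$$\Phi-\frac{|\nabla\Phi(0)|^2}{8\pi}\,\xi_b\,|z|^2\log|z|\in W^{3,p}\quad\text{for all }p<\infty,\qquad \xi_b=-\int_{\Sigma_b}n\,d\sigma .$$
*Here $\Sigma_b$ is the part of the tree that contains $b$ after the node of $b$ is undone.*

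In particular, a minimizer with one bubble is always $C^{1,1}$, and in case (II) it is $C^2\cap W^{3,2}$ everywhere.

**Theorem 2 (optimality).** *Let $H_0=0$.*

**(a)** *There are a bounded $C^\infty$ container and an area for which every minimizer is an embedded sphere in case (I) that is neither $C^2$ nor $W^{3,1}$.*

**(b)** *Let $\varpi$ be any modulus of continuity. There are a uniformly convex $C^\infty$ container, arbitrarily $C^3$-close to the unit ball, and an area for which the minimizing surface is unique, is an embedded sphere in case (II), and is not $C^{2,\varpi}$. In particular, it can fail to be $C^{2,\alpha}$ for every $\alpha>0$ and $W^{3,p}$ for every $p>2$.*

I do not decide whether $\xi_b\ne0$ can occur in Theorem 1(c). Lemma 3.6 of [RR] asserts that all point forces inside $\Omega$ vanish, which would remove the logarithmic term. Its proof translates one bubble near the point, and at a node this disconnects the tree. I therefore do not use that lemma.

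The improvement comes from using the sign of $\sigma$ together with $d\circ\Phi\ge0$. At a branch point of order $k$, the curvature $H$ may have a pole of order $k$; see [KS, BR] for Willmore surfaces. We prove such an expansion in the presence of $\sigma$ and show that the wall excludes all poles and point forces. The problem then reduces to the potential theory of [CF].

## 2. Preliminaries

We write $D_r$ for discs in $\mathbb C$ and $D=D_1$. The *potential* of a measure is its convolution with $\frac1{2\pi}\log|z|$.

In a conformal chart with metric $e^{2\lambda}|dz|^2$ we have $\Delta\Phi=e^{2\lambda}H\nu$. Along $\Phi+tw$, away from branch points,
$$\delta(dA)=\nabla\Phi\cdot\nabla w\,dz,\qquad \delta H=e^{-2\lambda}(\nu\cdot\Delta w+2\nabla\nu\cdot\nabla w).$$
Put $h=H-H_0$. For $\Lambda\in\mathbb R$, the first variation of $\mathcal E+\Lambda\mathcal A$ is therefore
$$L(w)=\frac12\int (Y\cdot\Delta w+F\cdot\nabla w)\,dz,\qquad Y=h\nu,\quad F=2h\nabla\nu+\big(\tfrac12h^2+2\Lambda\big)\nabla\Phi. \tag{1}$$

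Besides standard elliptic theory, Theorem 1 uses three results.

**(T1)** [KL, Theorem 3.1]. In a conformal chart centred at any point, $\lambda=k\log|z|+\omega$ near $0$. Here $k\ge0$ is an integer, $\omega\in C^0\cap W^{1,2}$, and $-\Delta\omega=Ke^{2\lambda}$ with $K$ the Gauss curvature. The point is *unbranched* if $k=0$.

**(T2)** [RR, Theorem 4.5, unbranched case]. Suppose $\Phi$ has no branch points in $D$ and $L(w)=\int w\cdot n\,d\sigma$ for all $w\in C_c^\infty(D;\mathbb R^3)$, with $\sigma$ a finite measure on $Z$. Then locally $\Phi\in W^{3,q}$ and $\nu\in W^{2,q}$ for all $q<2$.

**(T3)** The continuity principle [R, Theorem 3.1.3]. Let $v$ be the potential of a finite, compactly supported measure $\mu\ge0$. If $v|_{\operatorname{spt}\mu}$ is continuous at a point, then so is $v$.

Theorem 2 uses three more.

**(T4)** [MS, Theorem 3.3]. Bubble trees in a bounded set, with $\mathcal A+\mathcal W$ bounded and diameters bounded below, subconverge uniformly after reparametrization to a bubble tree. The areas converge and $\mathcal W$ is lower semicontinuous.

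**(T5)** Every bubble has $\mathcal W\ge4\pi$, and it is injective and unbranched if $\mathcal W<8\pi$ (the Li–Yau inequality, see [KL]). In a ball of radius $R$, the identity $2\mathcal A=-\int H\nu\cdot\Phi\,dA$ gives $\mathcal A\le R^2\mathcal W$, as in [MR].

**(T6)** [DM1, DM2]. An embedded sphere with area $4\pi$ and $\mathcal W-4\pi$ small has a conformal parametrization $\Phi$, with metric $e^{2\lambda}g_{S^2}$, such that for some $x_0\in\mathbb R^3$
$$\|\Phi-x_0-\mathrm{id}\|_{W^{2,2}}+\|\lambda\|_{L^\infty}\le C\sqrt{\mathcal W-4\pi}.$$
This is stated there for smooth surfaces. It extends to $C^{1,1}$ surfaces by mollification and weak compactness.

## 3. The Euler–Lagrange equation

Fix a finite set $B\subset\Sigma$ containing all branch points and nodal points. Divide $B$ into *classes*: the nodes and the remaining single points. Let $\mathcal V$ be the space of smooth maps $w:\Sigma\to\mathbb R^3$ that are constant near each point of $B$. Formula (1) defines $L$ on $\mathcal V$.

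Call $w\in\mathcal V$ *admissible* if it is constant on each class. Then $\Phi+tw$ is a bubble tree for small $t$. Call $\Phi$ *critical* if, for some $\Lambda$,
$$L(w)\ge0\quad\text{for all admissible $w$ with $w\cdot n>0$ on $Z$.}$$

**Lemma 3.** *A minimizer in case (II) is critical. If $\Phi$ is critical, there are a finite measure $\sigma\ge0$ on $Z$ and vectors $\xi_b$, $b\in B$, such that, with $\sigma'=\sigma|_{\Sigma\setminus B}$,*
$$L(w)=\int w\cdot n\,d\sigma'+\sum_{b\in B}\xi_b\cdot w(b)\qquad(w\in\mathcal V), \tag{2}$$
$$\sum_{b\in I}\xi_b=\int_I n\,d\sigma\qquad\text{for each class }I. \tag{3}$$

*Proof.* In case (II) there is a smooth $w_1$, supported in $\Sigma\setminus(Z\cup B)$, with $\delta\mathcal A(w_1)=1$. Put $\Lambda=-\delta\mathcal E(w_1)$. Let $w$ be admissible with $w\cdot n>0$ on the compact set $Z$. The implicit function theorem gives $s(t)$, with $s(0)=0$ and $s'(0)=-\delta\mathcal A(w)$, such that $\Phi+tw+s(t)w_1$ has area $a$. For small $t\ge0$ this tree lies in $\overline\Omega$, because $d$ increases near $Z$. Minimality gives $L(w)\ge0$.

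Now let $\Phi$ be critical. Extend $\nabla d|_{\partial\Omega}$ to a continuous field $X$ on $\mathbb R^3$. The map $X\circ\Phi$ is a uniform limit of admissible fields, so some admissible $w_0$ has $w_0\cdot n>0$ on $Z$. Adding small multiples of $w_0$ shows that $L(w)\ge0$ whenever $w$ is admissible and $w\cdot n\ge0$ on $Z$.

Thus $(w\cdot n)|_Z\mapsto L(w)$ is a well-defined positive functional on a subspace of $C(Z)$ that contains a strictly positive function. By the M. Riesz extension theorem, there is a finite measure $\sigma\ge0$ with $L(w)=\int w\cdot n\,d\sigma$ for all admissible $w$.

Every $w\in\mathcal V$ that vanishes on $B$ is admissible. Hence $L(w)-\int w\cdot n\,d\sigma'$ depends only on $w|_B$, which is (2). Comparing the two formulas for admissible $w$ gives (3). ∎

We may add any point to $B$ and keep the same $\sigma$. We will prove Theorem 1(a)–(c) for all critical trees.

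## 4. Three lemmas in the plane

**Lemma 4.** *For $2<p<\infty$ there is $\varepsilon_p>0$ with the following property. Let $Y\in L^p(D_r)$ satisfy $\Delta Y=\operatorname{div}F+m$, where $m$ is a finite measure, $|F|\le\beta|Y|+M$ and $\|\beta\|_{L^2(D_r)}\le\varepsilon_p$. Then*
$$r^{-2/p}\|Y\|_{L^p(D_{r/2})}\le C_p\big(r^{-1}\|Y\|_{L^2(D_r)}+|m|(D_r)+Mr\big).$$

*Proof.* Scale to $r=1$. For a cutoff $\eta$ equal to $1$ on $D_{1/2}$,
$$\Delta(\eta Y)=\operatorname{div}(\eta F+2Y\nabla\eta)+(\eta m-F\cdot\nabla\eta-Y\Delta\eta).$$
Since $\eta Y$ has compact support, it is the potential of the right side. Let $1/s=1/p+1/2$. Then $\|\eta F\|_s\le\|\beta\|_2\|\eta Y\|_p+CM$, and the Hardy–Littlewood–Sobolev inequality gives
$$\|\eta Y\|_p\le C_p\big(\varepsilon_p\|\eta Y\|_p+\|Y\|_2+|m|(D)+M\big).$$
Absorb the first term. ∎

From now on, radii $r,s$ of annuli are dyadic. Put
$$A_r=\{r/2<|z|\le r\},\qquad [f]_{p,r}=r^{-2/p}\|f\|_{L^p(A_r)}.$$

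**Lemma 5.** *Let $H\in L^2_{\rm loc}(D\setminus\{0\})$ and $y_r=1+[H]_{2,r}$. Suppose $m=\Delta H$ is a Radon measure on $D\setminus\{0\}$ with*
$$|m|(A_r)\le\varepsilon_r\,y_r\quad\text{for small }r,\qquad \sum_r\varepsilon_r<\infty .$$
*Suppose $y_r=o(r^{-l-1})$ for an integer $l\ge0$.*

* *If $l=0$, then $y_r=O(r^{-\gamma})$ for every $\gamma>0$.*
* *If $l\ge1$, then $[H-\operatorname{Re}(\alpha z^{-l})]_{2,r}=o(r^{-l})$ for some $\alpha\in\mathbb C$.*

*Proof.* Take $\gamma=l$ if $l\ge1$, and any $\gamma\in(0,1)$ if $l=0$. For small $r_0$ define
$$U_l(z)=\frac1{2\pi}\int_{0<|\zeta|\le r_0}\Big(\log\Big|1-\frac\zeta z\Big|+\operatorname{Re}\sum_{j=1}^l\frac{\zeta^j}{jz^j}\Big)\,dm(\zeta).$$
For $\zeta\in A_s$, the $[\,\cdot\,]_{2,r}$ norm of the kernel is at most $C\,\Theta(s/r)$, where $\Theta(t)=\min\{t^{l+1},t^\gamma\}$. Hence, with $C$ independent of $r_0$,
$$[U_l]_{2,r}\le C\sum_{s\le r_0}\varepsilon_s\,y_s\,\Theta(s/r).$$
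Using only that $s^{l+1}y_s$ is bounded, dominated convergence gives
$$r^{l+1}[U_l]_{2,r}\le C\sum_{s\le r_0}\varepsilon_s\min\{1,(r/s)^{l+1-\gamma}\}\longrightarrow0 . \tag{4}$$
So $H-U_l$ is harmonic for $0<|z|<r_0$ and has averages $o(r^{-l-1})$. By its Laurent expansion it is $O(|z|^{-\gamma})$. Therefore
$$y_r\le C'r^{-\gamma}+C\sum_{s\le r_0}\varepsilon_s\,y_s\,\Theta(s/r)\qquad(r\le r_0),$$
where $C'$ may depend on $r_0$. Fix $r_0$ so that $C\sum_{s\le r_0}\varepsilon_s\le\frac12$.

For $t>0$ let $\phi_t(r)=\max\{r^{-\gamma},tr^{-l-1}\}$ and $M_t=\sup_{r\le r_0}y_r/\phi_t(r)$, which is finite. Since $\phi_t(s)\Theta(s/r)\le\phi_t(r)$, we get $M_t\le C'+M_t/2$. Letting $t\to0$ gives $y_r\le2C'r^{-\gamma}$.

This settles $l=0$. If $l\ge1$, then $s^ly_s$ is now bounded, so (4) applies with $l-1$ in place of $l$ and gives $[U_{l-1}]_{2,r}=o(r^{-l})$. The harmonic function $H-U_{l-1}$ is $O(|z|^{-l})$, and its Laurent expansion provides $\alpha$. ∎

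The next lemma is a local form of the Caffarelli–Friedman theorem, and the use of (T3) follows [CF]. We need its last assertion as well, so we give a proof.

**Lemma 6.** *Let $u\ge0$ be continuous in $D$ with $\Delta u=v+g$. Suppose $g$ is locally Hölder continuous and $v$ is the potential of a finite measure $\mu\ge0$ concentrated on $\{u=0\}$. Then $u\in C^2\cap W^{3,2}_{\rm loc}$ if $g\in W^{1,2}_{\rm loc}$, and in any case $u\in C^2$ with $\det\nabla^2u=0$ on $D\cap\operatorname{spt}\mu$.*

*Proof.* The function $w=v+g$ is upper semicontinuous with values in $[-\infty,\infty)$. At each zero of $u$ we have $w\ge0$, since otherwise $u$ would be strictly superharmonic near an interior minimum. In particular $v$ is finite there, so $\mu$ has no atoms.

Let $\Gamma=\frac1{8\pi}|z|^2(\log|z|-1)$. Then $\Delta(u-\Gamma*\mu)=g$, so $u-\Gamma*\mu\in C^2$. The kernel $\Gamma_{zz}=\bar z/(16\pi z)$ is bounded, and continuous off $0$. As $\mu$ has no atoms, dominated convergence shows that $u_{zz}$ is continuous.

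Take a point of $D\cap\operatorname{spt}\mu$ and translate it to $0$. Upper semicontinuity and the sub-mean value inequality show that $0$ is a Lebesgue point of $v$, with value $v(0)$. Put
$$u_t(z)=t^{-2}u(tz),\qquad T(z)=\tfrac14w(0)|z|^2+\operatorname{Re}\big(u_{zz}(0)z^2\big).$$
Then $\nabla^2u_t\to\nabla^2T$ in $L^1(D_2)$ as $t\to0$. In two dimensions $W^{2,1}$ embeds in $C^0$, so there are affine functions $\ell_t$ with $u_t-T-\ell_t\to0$ uniformly.

From $u_t(0)=0$ we get $\ell_t(0)\to0$. From $u_t\ge0$ we get $\delta|\nabla\ell_t|\le C\delta^2+o(1)$ for each $\delta\in(0,1)$. So $\ell_t\to0$, and $u_t\to T\ge0$ uniformly.

Since $\mu$ has no atoms, $0$ is a limit of other zeros of $u$. Hence $T$ vanishes at some unit vector, which means $w(0)=4|u_{zz}(0)|$. We have shown that
$$v=4|u_{zz}|-g\quad\text{on }D\cap\operatorname{spt}\mu .$$
By (T3), $v$ is continuous in $D$. Thus $u\in C^2$, and $\det\nabla^2u=\frac14w^2-4|u_{zz}|^2$ vanishes on $D\cap\operatorname{spt}\mu$. Finally, $v$ is a locally bounded subharmonic function, so $v\in W^{1,2}_{\rm loc}$ by Caccioppoli's inequality. This gives the $W^{3,2}$ statement. ∎

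## 5. Proof of Theorem 1

In this section, a membership statement with exponent $p$ holds locally for every $p<\infty$. One with exponent $q$ holds locally for every $q<2$.

Take any point $b$, add it to $B$, and choose a conformal chart $D$ centred at $b$ that contains no other point of $B$. We shrink and rescale the chart freely. If $b\notin Z$, we arrange $D\cap Z=\emptyset$.

With $k,\omega$ from (T1), put $G=z^{-k}\Phi_z$. Then
$$|G|^2=\tfrac12e^{2\omega},\qquad \nu=-i\,\frac{G\times\bar G}{|G|^2},\qquad G_{\bar z}=\tfrac14\bar z^ke^{2\omega}H\nu. \tag{5}$$
The last equation holds across $0$ because $G$ is bounded. Finite energy gives $|z|^kH\in L^2$, so $G\in W^{1,2}$. Also $|\nabla\nu|\le C|\nabla G|$.

If $b\in Z$, put $u=d\circ\Phi\ge0$ and $\theta=n\cdot\nu$. Then
$$\Delta u=\theta e^{2\lambda}H+R,\qquad R=\sum_i\nabla^2d(\Phi)(\partial_i\Phi,\partial_i\Phi)=O(e^{2\lambda}). \tag{6}$$
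We may reverse the orientation and replace $H_0$ by $-H_0$, since this changes neither $Y$ nor $F$.

**Lemma 7.** *Suppose $|z|^kH\in L^p$. Then $G,\nu\in W^{1,p}$ and $\omega,\Phi\in W^{2,p}$. If $b\in Z$, then $\theta,R\in W^{1,p}$, and we may assume $\theta\ge\frac12$ on $D$ and $\nu=n$ on $Z\cap D$. In that case $\Phi$ is locally $C^{1,1}$, $C^2$ or $W^{3,2}$ whenever $u$ is.*

*Proof.* The Sobolev statements follow from (5), the equation $\Delta\Phi=e^{2\lambda}H\nu$, the bound $|\Delta\omega|\le|\nabla\nu|^2$ and $d\in C^3$.

At contact points $z\ne0$ we have $\nabla u=0$, so $\nu=\pm n$. At $0$ we have
$$\Phi(z)-\Phi(0)=\tfrac2{k+1}\operatorname{Re}\big(G(0)z^{k+1}\big)+o(|z|^{k+1}).$$
So $u\ge0$ forces $n(0)\cdot G(0)=0$, and again $\nu=\pm n$. By continuity the sign is constant near $0$.

The Gauss formula reads
$$\Phi_{zz}=(kz^{k-1}+2\omega_zz^k)G+Q\nu,\qquad Q=\Phi_{zz}\cdot\nu,$$
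and the first term is continuous. Hence $u_{zz}-\theta Q$ is continuous. Together with $\Delta\Phi=\theta^{-1}(\Delta u-R)\nu$, this proves the last assertion. ∎

### Case (I)

Off $Z$, the map $\Phi\in W^{2,2}$ is harmonic, hence smooth. Let $b\in Z$. Almost everywhere on $Z$ we have $\nabla u=0$ and $\Delta u=0$, so $\theta=\pm1$ there and (6) gives $|H|\le C$. Thus $H$ is bounded, Lemma 7 applies, and $\Delta u$ is bounded.

We now use the classical argument for the second-order obstacle problem. Harnack's inequality gives $u\le C\operatorname{dist}(\cdot,Z)^2$ near $0$. Let $z_0\notin Z$ be near $0$ and $t=\operatorname{dist}(z_0,Z)$. On $D_t(z_0)$ we have $\Delta u=R$, so Schauder estimates give
$$|\nabla^2u(z_0)|\le C\Big(t^{-2}\sup_{D_t(z_0)}u+\|R\|_{C^{0,1/2}}\Big)\le C .$$
Also $\nabla^2u=0$ a.e. on $Z$. So $u$ is $C^{1,1}$, and by Lemma 7 so is $\Phi$.

### Case (II)

Let $\Phi$ be critical.

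**Step 1: the scalar equation.** By (2) and (T2), in $D\setminus\{0\}$ we have $\Phi\in W^{3,q}$, $\nu\in W^{2,q}$, and
$$\Delta Y=\operatorname{div}F+2n\sigma',\qquad |F|\le\beta|Y|+C,\qquad \beta=2|\nabla\nu|+e^\lambda|h|\in L^2(D). \tag{7}$$
There $Y,F\in L^p$, so we may test with $w=\phi\nu$ for $\phi\in C_c^\infty(D\setminus\{0\})$. We have
$$\nu\cdot\Delta w=\Delta\phi-\phi|\nabla\nu|^2,\qquad \nabla\nu\cdot\nabla w=\phi|\nabla\nu|^2,\qquad \nabla\Phi\cdot\nabla w=-\phi e^{2\lambda}H .$$
Hence, in $D\setminus\{0\}$,
$$\Delta H=2(n\cdot\nu)\sigma'+f,\qquad f=-h|\nabla\nu|^2+\big(\tfrac12h^2+2\Lambda\big)e^{2\lambda}H. \tag{8}$$
Since $e^{2\lambda}H^2\le2|\nabla\nu|^2$, we have $|f|\le C(1+|H|)(1+|\nabla\nu|^2)$.

**Step 2: $|z|^kH\in L^p$.** Let $y_r=1+[H]_{2,r}$. Because $|z|^kH\in L^2$, the sequence $r^{k+1}y_r$ is square summable. Cover $A_r$ by boundedly many discs of radius comparable to $r$, and apply Lemma 4 to (7). For small $r$ this gives
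$$[H]_{p,r}\le C_p\,(y_{r/2}+y_r+y_{2r}). \tag{9}$$
The interior $L^4$ estimate for $\partial_{\bar z}$, applied to (5), gives
$$r[\nabla\nu]_{4,r}\le C\sum_{s\in\{r/2,\,r,\,2r\}}\big(\|\nabla G\|_{L^2(A_s)}+s^{k+1}[H]_{4,s}\big).$$
By (9), the right side is square summable. By (8) and Hölder's inequality,
$$|\Delta H|(A_r)\le\varepsilon_ry_r,\qquad \varepsilon_r=C\big(\sigma(A_r)+r^2+r^2[\nabla\nu]_{4,r}^2\big),\qquad\sum_r\varepsilon_r<\infty .$$
Lemma 5 with $l=k$, followed by (9), gives $[H]_{p,r}=O(r^{-k-\gamma})$ for all $\gamma>0$. Summing over $r$ gives $|z|^kH\in L^p$. So Lemma 7 applies.

**Step 3: if $b\in Z$, then $H\in L^p$.** For $U\in W^{2,2}(D)$ with $U(0)=0$, Green's formula gives
$$\int_DU=\frac14\int_D\big(|z|^2-1-2\log|z|\big)\,\Delta U. \tag{10}$$
The weight is radial, positive and square integrable.

Suppose $y_r=o(r^{-l-1})$ with $1\le l\le k$, and take $\alpha$ from Lemma 5. Put $U_r(z)=r^{l-2k-2}u(rz)\ge0$. By (6) and $\theta(0)=1$,
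$$\Delta U_r\to e^{2\omega(0)}|z|^{2k}\operatorname{Re}(\alpha z^{-l})\quad\text{in }L^2(D).$$
The limit has mean zero on circles about $0$. By (10), $\int U_r\to0$, so $U_r\to0$ in $L^1$. Hence $\alpha=0$ and $y_r=o(r^{-l})$.

Descending from $l=k$, we reach $y_r=o(r^{-1})$. Lemma 5 with $l=0$ and (9) now give $H\in L^p$.

**Step 4: the point force.** Assume $k=0$ or $b\in Z$. Then $H,Y,F,f\in L^p$ across $0$. Test functions that are constant near $0$ are $W^{2,q}$-dense among all test functions. So (2) gives
$$\Delta Y=\operatorname{div}F+2n\sigma'+2\xi_b\delta_0\quad\text{in }D.$$
A harmonic function on a punctured disc that lies in $L^2$ has at most a logarithmic singularity. So (8) extends, for some $c\in\mathbb R$, to
$$\Delta H=2(n\cdot\nu)\sigma'+f+c\,\delta_0\quad\text{in }D. \tag{11}$$

If $V$ is the potential of a finite measure $m$ on $D$, then $V(r\,\cdot)/\log r\to m(\{0\})/2\pi$ in $L^2(D)$. Indeed, $\|\log|r\cdot-\zeta|\|_{L^2(D)}/|\log r|$ is uniformly bounded and tends to $0$ for $\zeta\neq0$. The contributions of $\operatorname{div}F$ and $f$ are continuous. Therefore
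$$\frac{Y(r\,\cdot)}{\log r}\to\frac{\xi_b}\pi,\qquad \frac{H(r\,\cdot)}{\log r}\to\frac c{2\pi},\qquad\text{and so}\qquad 2\xi_b=c\,\nu(0). \tag{12}$$

Let $b\in Z$ and put $U_r=u(r\,\cdot)/(r^{2k+2}|\log r|)\ge0$. By (6) and (12),
$$\Delta U_r\to-\frac c{2\pi}e^{2\omega(0)}|z|^{2k}\quad\text{in }L^2(D).$$
So (10) gives $c\le0$.

This applies to every point in the class $I$ of $b$. Thus each vector on the left of (3) is a nonpositive multiple of the common normal $n$, while their sum is $\sigma(I)\,n$. Hence they all vanish, and
$$c=0,\qquad \xi_b=0,\qquad\sigma(\{b\})=0\qquad\text{for }b\in Z.$$
Since $b$ was arbitrary, $\sigma$ has no atoms.

**Step 5: proof of (a).** Put $\varrho=|z|^{2k}e^{2\omega}\in W^{2,p}$ and $P=\varrho H$. Then $\Delta\Phi=P\nu$ and
$$\Delta P=\varrho\,\Delta H+2\operatorname{div}(H\nabla\varrho)-H\Delta\varrho . \tag{13}$$
Let $b\in Z$. Then $H\in L^p$ and $\Delta H=2\sigma+f$ in all of $D$. By (13), $P=v+g_0$, where $v$ is the potential of $\mu=2\varrho\sigma$ and $g_0\in W^{1,p}$. So (6) becomes
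$$\Delta u=v+g,\qquad g=(\theta-1)v+\theta g_0+R .$$

We claim that $g\in W^{1,p}$. Since $v\in L^p\cap W^{1,q}$, it suffices to bound $(\theta-1)\nabla v$. This vanishes on $Z$. The map $n-\nu$ is $C^{0,1/2}$ and vanishes on $Z$, so off $Z$ we have
$$1-\theta=\tfrac12|n-\nu|^2\le C\operatorname{dist}(\cdot,Z),\qquad |\nabla v|\le \frac{C}{\operatorname{dist}(\cdot,Z)} .$$
This proves the claim. Lemmas 6 and 7 now give (a).

**Step 6: proof of (b) and (c).** Let $b\notin Z$, so that $\sigma=0$ in $D$.

Suppose $k\ge1$. By Step 2, $\varrho f$ and $H\nabla\varrho$ lie in $L^p$. Also
$$|H\Delta\varrho|\le C|z|^k|H|\,\big(|z|^{-1}+|\Delta\omega|\big)\in L^q .$$
By (13) on the punctured disc, $P$ is the sum of a $W^{1,p}$ function and a function harmonic off $0$. Since $[P]_{2,r}\to0$, the singularity is removable. So $\Delta\Phi=P\nu\in W^{1,p}$ and $\Phi\in W^{3,p}$.

Suppose $k=0$. By (11), $H-\frac c{2\pi}\log|z|\in W^{2,p}$. Since $\varrho\nu\in W^{1,p}$ is Hölder continuous with every exponent below $1$, we have $(\varrho\nu-\varrho(0)\nu(0))\log|z|\in W^{1,p}$. With (12) this gives
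$$\Delta\Phi-\frac{\varrho(0)}\pi\,\xi_b\log|z|\in W^{1,p}.$$
As $\Delta(|z|^2\log|z|)=4\log|z|+4$ and $\varrho=\frac12|\nabla\Phi|^2$, the expansion in (c) follows.

If $b$ is not nodal, (3) gives $\xi_b=0$, which completes (b). If $b$ is nodal, use (2) with $w$ equal to a constant on $\Sigma_b$ and to $0$ elsewhere. Then $L(w)=0$. By (3), the forces in each class contained in $\Sigma_b$ sum to zero. Hence $\xi_b=-\int_{\Sigma_b}n\,d\sigma$. ∎

## 6. Proof of Theorem 2(a)

Choose a smooth even function $g$ with $g'<0$ on $(0,1)$, $g'(1)=0$, $g''>0$ on $[1,\infty)$, and $g(s)=s^2$ for $s\ge2$. Write $x=(x',x_3)$, and for small $\delta>0$ put
$$M=\{x_3^2+\delta^2g(|x'|/\delta)\le1\},\qquad \Omega=\{|x|<2\}\setminus M .$$
Thus $M$ is a ball with two small dimples.

Replacing $g(s)$ by $g(\max\{s,1\})$ defines a convex body $\hat M\supset M$ with $C^{1,1}$ boundary. This boundary consists of two horizontal discs $|x'|\le\delta$ and the band $\Gamma=\partial M\cap\{|x'|>\delta\}$. On $\Gamma$ we have $|H|\ge c>0$. Let $a=\mathcal A(\partial\hat M)$.

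The curvatures of $\partial\hat M$ are bounded uniformly in $\delta$, and $\partial\hat M$ agrees with $S^2$ where $|x'|\ge2\delta$. So $a$ and $\mathcal W(\partial\hat M)$ tend to $4\pi$ as $\delta\to0$.

Minimizers exist by (T4). By (T5) and Theorem 1, any minimizer $\Phi$ is an embedded $C^{1,1}$ sphere. By (T6) it is uniformly close to $x_0+\mathrm{id}$. Its image lies in $\{1-o(1)\le|x|\le2\}$, which forces $x_0=o(1)$.

Define a continuous map $\Pi:\overline\Omega\to\partial\hat M$ as follows. For $|x'|\le\delta$ it is the vertical projection onto the nearer disc. For $|x'|>\delta$ it is the nearest point projection, which takes values in $\Gamma$. The map $\Pi\circ\Phi$ is uniformly close to the identity, so it has nonzero degree and is surjective.

On each of the open sets $\{|\Phi'|<\delta\}$ and $\{|\Phi'|>\delta\}$, the Jacobian of $\Pi$ along the surface is at most $1$. Their images cover the open discs and $\Gamma$, which have total area $a=\mathcal A(\Phi)$. By the area formula, both sets have positive measure, together they have full measure, and the Jacobian equals $1$ almost everywhere.

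On the first set the tangent plane is therefore horizontal, so $H=0$. At distance $t>0$ from $\Gamma$, the Jacobian is at most $\prod_i(1+t\kappa_i)^{-1}<1$. So the second set is mapped into $\Gamma$, and $|H|\ge c$ there.

We are thus in case (I). The function $|H|$ omits the interval $(0,c)$ and takes values on both sides of it. It is therefore neither continuous nor $W^{1,1}$, so $\Phi$ is neither $C^2$ nor $W^{3,1}$. ∎

## 7. Proof of Theorem 2(b)

By Theorem 1(a), an arbitrarily small contact force makes the Hessian of the gap degenerate. So minimizers do not depend $C^2$-continuously on the wall. The corresponding lack of a priori estimates for plates goes back to [CF]. We turn it into a single global minimizer by a uniqueness argument and Baire's theorem.

In this section $u$ denotes a function on $S^2$. Let $S_u=\{e^{u(x)}x:x\in S^2\}$, and let $\Omega_u$ be the domain it encloses. For small $\epsilon>0$ put
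$$J(u)=\mathcal W(S_u)-\epsilon\mathcal A(S_u),\qquad \tau_u=-J'(u).$$
Constants are independent of $\epsilon$, and $\|\cdot\|$ is the $W^{2,2}$ norm. By scaling, $\tau_u(1)=2\epsilon\mathcal A(S_u)$.

We have
$$\mathcal W(S_u)=\int_{S^2}\big(\mathsf a(\nabla u):\nabla^2u+\mathsf b(\nabla u)\big)^2,$$
where $\mathsf a,\mathsf b$ are smooth and $\mathsf a$ is positive definite. The second variation at $u=0$ is $\frac12\int\Delta w\,(\Delta w+2w)$. This form has kernel $\mathcal K=\operatorname{span}\{1,x_1,x_2,x_3\}$ and is $W^{2,2}$-coercive on $\mathcal K^\perp$. The functional $J$ is smooth on $W^{2,4}$. For $\|u\|_{W^{2,4}}\le1$, the Hölder and Sobolev inequalities give
$$\Big|J''(u)[w,w]-\frac12\int\Delta w\,(\Delta w+2w)\Big|\le C\big(\|u\|_{W^{2,4}}+\epsilon\big)\|w\|^2 . \tag{14}$$

**Step 1: a first container.** Fix a smooth even function $\rho\ge0$ on $S^2$ with $\int\rho=8\pi$ that vanishes on a nonempty open set. Consider the equation $J'(u)+s\rho=0$ for $s\in\mathbb R$ and even $u\in C^{4,1/2}$ with mean zero.

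At $(u,s,\epsilon)=0$ its linearization is $(w,s)\mapsto\frac12\Delta(\Delta+2)w+s\rho$. This is an isomorphism onto the even $C^{0,1/2}$ functions. The implicit function theorem gives a solution $u_0$ with $\|u_0\|_{C^{4,1/2}}\le C\epsilon$, which is smooth by elliptic regularity. Testing with $1$ gives
$$\tau_{u_0}=\epsilon(1+O(\epsilon))\,\rho .$$

We consider smooth $\psi$ with $\|\psi-u_0\|_{C^3}<\epsilon$. The containers $\Omega_\psi$ are uniformly convex and $O(\epsilon)$-close to the unit ball in $C^3$. With a constant $C_1$ fixed in Step 2, call $u$ a *small solution for $\psi$* if
$$\|u\|\le C_1\epsilon,\qquad\|u\|_{W^{2,8}}\le C_1,\qquad u\le\psi,$$
and $\tau_u$ is a nonnegative measure supported in $\{u=\psi\}$. For $C_1$ large, $u_0$ is a small solution for $\psi=u_0$.

**Step 2: global minimizers are small solutions.** We claim that $\mathcal W-\epsilon\mathcal A$ has a minimizer among all bubble trees in $\overline{\Omega_\psi}$. We also claim that every minimizer is $S_u$ for a small solution $u\in C^2$ with
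$$\det\nabla^2(\psi-u)=0\quad\text{on }\operatorname{spt}\tau_u . \tag{15}$$

By comparison with a sphere of radius $1-C\epsilon$, we need only consider trees with $\mathcal W-\epsilon\mathcal A\le4\pi(1-\epsilon)+C\epsilon^2$. By (T5), $\mathcal W\ge4\pi$ and $\mathcal A\le(1+C\epsilon)\mathcal W$. Hence these trees satisfy
$$\mathcal W\le4\pi+C\epsilon^2,\qquad|\mathcal A-4\pi|\le C\epsilon .$$
By (T4) and (T5), a minimizer $\Phi$ exists, and every minimizer is a single unbranched embedded sphere. It is critical with $\Lambda=-\epsilon$, so it is $C^2$ by Section 5.

By (T6) and the confinement, we may parametrize it so that $\|\Phi-\mathrm{id}\|+\|\lambda\|_{L^\infty}\le C\epsilon$. Take $B=\emptyset$. Then (2) extends to $C^2$ fields, and $w=\Phi$ gives $\int\Phi\cdot n\,d\sigma=-2\epsilon\mathcal A$. So $\sigma(S^2)\le C\epsilon$.

On coordinate discs of radius $r$, the function $\beta$ in (7) has $L^2$ norm at most $C(r+\epsilon)$. Lemma 4 with a fixed small $r$ gives $\|H\|_{L^8}\le C$, and hence $\|\Phi\|_{W^{2,8}}\le C$.

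By interpolation, $\Phi$ is $C^1$-close to the identity, so $\Psi=\Phi/|\Phi|$ is a diffeomorphism. The surface is therefore $S_u$ with $u\circ\Psi=\log|\Phi|$, and $u$ satisfies the two norm bounds for a suitable $C_1$. Testing (2) with $(\phi\circ\Psi)\Phi$ shows that $\tau_u=\Psi_*(|\Phi\cdot n|\,\sigma)$. Finally, near $Z$ the function $d\circ\Phi$ is a positive $C^2$ multiple of $(\psi-u)\circ\Psi$. So Theorem 1(a) gives (15).

**Step 3: uniqueness and continuity.** Small solutions satisfy $\tau_u(S^2)\le C\epsilon$ and, by interpolation, $\|u\|_{W^{2,4}}\le C\epsilon^{1/3}$. Let $u,u'$ be small solutions, possibly for different containers. Write $w=u'-u=\kappa+w^\perp$ with $\kappa\in\mathcal K$ and $w^\perp\in\mathcal K^\perp$. By (14),
$$c\|w^\perp\|^2-C\epsilon^{1/3}\|\kappa\|^2\le\int w\,d\tau_u-\int w\,d\tau_{u'} . \tag{16}$$

Since $\|\kappa\|\le C\|w\|_{L^\infty}$, this gives $\|w\|^2\le C\|w\|_{L^\infty}$. With the $W^{2,8}$ bound we obtain the following compactness. If $\psi_j\to\psi$ uniformly, then small solutions for $\psi_j$ subconverge in $W^{2,4}$ to a small solution for $\psi$, and their measures converge weakly.

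Call $u$ *pinned* if
$$\int|\kappa|\,d\tau_u\ge c_0\,\epsilon\|\kappa\|\quad\text{for all }\kappa\in\mathcal K.$$
We choose $c_0>0$, depending only on $\rho$, so that $u_0$ satisfies this with $2c_0$.

Suppose $u,u'$ are small solutions for the same $\psi$, and $u$ is pinned. Then $w\le0$ on $\operatorname{spt}\tau_u$ and $w\ge0$ on $\operatorname{spt}\tau_{u'}$. So (16) gives
$$c\|w^\perp\|^2+\int|w|\,d\tau_u\le C\epsilon^{1/3}\|\kappa\|^2 .$$
In particular $\|w^\perp\|_{L^\infty}\le C\epsilon^{1/6}\|\kappa\|$. Using the pinning and $\|\kappa\|\le C\epsilon$, we get
$$(c_0-C\epsilon^{1/6})\,\epsilon\|\kappa\|\le C\epsilon^{4/3}\|\kappa\| .$$
Fix $\epsilon$ small from now on. Then $\kappa=0$, and so $u=u'$.

Thus $u_0$ is the only small solution for $\psi=u_0$. By compactness, there is a $C^3$-open neighbourhood $\mathcal U\subset C^\infty(S^2)$ of $u_0$ for which all small solutions are pinned. Each $\psi\in\mathcal U$ therefore has exactly one small solution $u_\psi$, and $u_\psi\in W^{2,4}$ depends continuously on $\psi$.

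By Step 2, $S_{u_\psi}$ is the only minimizer of $\mathcal W-\epsilon\mathcal A$ in $\overline{\Omega_\psi}$. Hence it is the only minimizer of $\mathcal W$ with area $a=\mathcal A(S_{u_\psi})$.

**Step 4: the category argument.** Let $\mathcal X_0$ be the set of $\psi\in\mathcal U$ such that $u_\psi=\psi$ and $\tau_{u_\psi}=0$ on some nonempty open set. It contains $u_0$. Let $\mathcal X$ be its closure in $\mathcal U$ in the $C^\infty$ topology. Then $\mathcal X$ is a nonempty Baire space.

*Claim. For every compact set $\mathcal C\subset C^2(S^2)$, the closed set $\{\psi\in\mathcal X:u_\psi\in\mathcal C\}$ has empty interior in $\mathcal X$.*

It suffices to approximate any $\psi\in\mathcal X_0$ by elements of $\mathcal X_0$ outside this set. Put $u=u_\psi$, and let $V$ be a nonempty open set on which $u=\psi$ and $\tau_u=0$. Choose discs $V_1,V_2$ with disjoint closures in $V$, and a point $x_*\in V_1$. Then choose:

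* $\phi\in C_c^\infty(V)$, nonnegative, arbitrarily small in $C^\infty$, positive on $(\overline{V_1}\cup\overline{V_2})\setminus\{x_*\}$, with $\phi(x_*)=0$ and $\nabla^2\phi(x_*)$ positive definite;
* $\chi\in C_c^\infty(V_1)$ with $\chi\ge0$ and $\chi(x_*)=1$;
* $\eta\in C_c^\infty(V_2)$ with $0\le\eta\le1$ and $\eta=1$ on a nonempty open set.

The function $u$ is also the small solution for $\psi+\phi$. For small $t>0$ put $\psi_t=\psi+\phi-t\chi$, and let $u_t=u_{\psi_t}$. Then $u_t\to u$ in $W^{2,4}$.

The measure $\tau_{u_t}$ charges $V_1$. Otherwise $u_t$ would be a small solution for $\psi+\phi$, and so equal to $u$. This is impossible because $u_t(x_*)\le u(x_*)-t$.

Pick $x_t\in V_1\cap\operatorname{spt}\tau_{u_t}$. Since $\psi_t-u_t\to\phi$ uniformly on $V_1$, we have $x_t\to x_*$. If $u_t\in\mathcal C$ along a sequence $t\to0$, then $u_t\to u$ in $C^2$ along it. Then (15) gives $\det\nabla^2\phi(x_*)=0$, a contradiction. Hence $u_t\notin\mathcal C$ for small $t$.

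For small $t$ we also have $u_t<\psi_t$ on $V_2$, so $J'(u_t)=0$ there. This is a fourth-order quasilinear elliptic equation in divergence form. By the $W^{2,8}$ bound, its leading coefficients are uniformly Hölder continuous, and its terms quadratic in $\nabla^2u_t$ are bounded in $L^4$. Schauder estimates give uniform local $C^{2,1/2}$ bounds, and then bounds of all orders. So $u_t\to u$ in $C^\infty_{\rm loc}(V_2)$.

Now put $\tilde\psi_t=(1-\eta)\psi_t+\eta u_t$. These functions are smooth and converge to $\psi+(1-\eta)\phi$ in $C^\infty$. The function $u_t$ is the small solution for $\tilde\psi_t$. Where $\eta=1$ we have $u_t=\tilde\psi_t$ and $\tau_{u_t}=0$, so $\tilde\psi_t\in\mathcal X_0$. As $\phi$ was arbitrarily small, the claim follows.

We may assume that $\varpi$ is concave. By the Arzelà–Ascoli theorem, $C^{2,\varpi}(S^2)$ is a countable union of compact subsets of $C^2(S^2)$. Baire's theorem gives $\psi\in\mathcal X$ with $u_\psi\notin C^{2,\varpi}$.

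It remains to check that $S_{u_\psi}$ is in case (II). It touches the wall because $\tau_{u_\psi}\ne0$, and it differs from the wall because it is not smooth. At contact points, $|H|$ is at least the mean curvature of the wall, which is positive. By continuity, $H\ne0$ on a nonempty open set off $Z$.

The choice $\varpi(t)=1/\log(1/t)$ for small $t$ gives the last assertion of the theorem. ∎
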